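# Scattering for NLS with a repulsive Coulomb potential at the energy-critical exponent and below the mass-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Zhang and Zheng proved scattering for the defocusing NLS with a repulsive Coulomb potential on $\mathbb R^3$ when $7/3<p<5$, and left the energy-critical case open. We prove energy-critical scattering for all finite-energy data, in every dimension $d\ge3$, for a range of inverse-power potentials that includes the Coulomb potential. We also treat the focusing equation below the ground state. For the defocusing Coulomb problem on $\mathbb R^3$, we further show that all radial $H^1$ solutions scatter when $23/11<p\le7/3$, and that nonzero solutions of finite variance scatter exactly when $p>5/3$.

## 1. Introduction

Let $d\ge3$, $\kappa>0$, $0<\sigma<2$ and $\mu=\pm1$. We study
$$i\partial_tu=Hu+\mu|u|^{p-1}u,\qquad H=-\Delta+V,\qquad V=\kappa|x|^{-\sigma},\tag{1}$$
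where $H$ is the form sum. The case $\mu=1$ is defocusing. Put
$$Df=(\nabla f,V^{1/2}f),\qquad \mathcal E=\{f\in\dot H^1:V^{1/2}f\in L^2\},\qquad \|f\|_{\mathcal E}=\|Df\|_2 .$$
The energy is $E(f)=\frac12\|Df\|_2^2+\frac{\mu}{p+1}\|f\|_{p+1}^{p+1}$, and $E_0$ is the energy with $V=0$. A global solution *scatters in $X$* if $e^{itH}u(t)$ converges in $X$ as $t\to\pm\infty$.

### Previous results

Mizutani [M] proved global Strichartz estimates for $H$. For $d=3$ and $\sigma=1$, Miao, Zhang and Zheng [MZZ] proved defocusing global well-posedness in $H^1$ for $1<p\le5$, and scattering for $7/3<p<5$. For the focusing equation with $p=5$ they proved global existence for radial $H^1$ data below the ground state. They list energy-critical scattering as open.

Dinh [Di] extended the defocusing theory to other inverse powers and dimensions. Focusing scattering results appear in [GWY, HI, MMZ]. These large-data scattering results all concern $p$ strictly between the mass-critical and energy-critical exponents. For the scale-invariant potential $\sigma=2$, the critical exponents are treated in [KMVZZ, L]. Kawamoto and Mizutani [KaM] construct modified wave operators with long-range potentials, and Xie [X] proves large-data modified scattering for the Hartree equation with a Coulomb potential.

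### New results

Let $W=(1+|x|^2/(d(d-2)))^{-(d-2)/2}$.

**Theorem 1.** Let $d\ge3$, $p=\frac{d+2}{d-2}$ and $0<\sigma<2$, with $\sigma<9/5$ if $d=3$. Let $u_0\in\mathcal E$ and $E(u_0)\le E_*$. If $\mu=-1$, assume also that $E_*<E_0(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$. Then (1) has a unique global solution, and
$$\|u\|_{L^{2(d+2)/(d-2)}(\mathbb R\times\mathbb R^d)}\le C(d,\sigma,E_*)$$
uniformly in $\kappa$. The solution scatters in $\mathcal E$, and in $H^1$ if $u_0\in H^1$.

Neither symmetry nor finite mass is assumed. The proof uses the corresponding theorem for $V=0$. For nonradial focusing data with $d=3$, that theorem is the recent preprint of Su and Zhao [SZ]. All other cases use only published results.

**Theorem 2.** Let $d=3$, $\sigma=1$, $\mu=1$ and $23/11<p\le7/3$. Every radial $H^1$ solution scatters in $H^1$.

**Theorem 3.** Let $d=3$, $\sigma=1$, $\mu=1$ and $u_0\in H^1\setminus\{0\}$. If $5/3<p\le5$ and $xu_0\in L^2$, the solution scatters in $H^1$. If $1<p\le5/3$, it does not scatter in $L^2$.

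To my knowledge these results are new, apart from the range $7/3<p<5$ of Theorem 3, which follows from [MZZ]. Nonradial unweighted data with $5/3<p\le7/3$ are not treated.

### Method

In Theorem 1 the rescaled potentials can have arbitrarily large coupling constants, and the free $L^1\to L^\infty$ estimate is not available. We replace it by a decay estimate that is uniform in the coupling constant (Lemma 2). Its proof applies the complex scaling of Aguilar and Combes [AC] in a single variable.

The nonlinear argument follows the Kenig–Merle strategy [KM]. It uses Bourgain's local mass [B], frames as in [IP], and local smoothing to separate scales as in [K]. We use weak limits in place of a stability theorem, so all dimensions are handled together.

## 2. Preliminaries

In Sections 2–6 we assume the hypotheses of Theorem 1. By scaling, $\kappa=1$. Constants may depend on $d,\sigma,E_*$. Set
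$$F(u)=|u|^{\frac4{d-2}}u,\qquad 2^*=\tfrac{2d}{d-2},\qquad q=\tfrac{2(d+2)}d,\qquad Q=\tfrac{2(d+2)}{d-2},$$
and write $Z=L^q_{t,x}$, $Z'=L^{q'}_{t,x}$, $S=L^Q_{t,x}$. We use three known results.

**(A)** [M, Theorem 1.2]. If $(i\partial_t-H)u=G$, then $\|u\|_{L^\infty L^2\cap Z}\lesssim\|u(t_0)\|_2+\|G\|_{Z'}$ on any time interval containing $t_0$.

**(B)** [AB, Theorem 1.2]. Since $V$ lies in the reverse Hölder class $B_s$ for $1<s<d/\sigma$, we have $\|H^{1/2}f\|_r\sim\|Df\|_r$ for $1<r<2d/\sigma$.

**(C)** For $V=0$, every $\dot H^1$ solution of the energy-critical equation is global and has finite $S$ norm, provided that $E_0(u_0)<E_0(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$ when $\mu=-1$. For $\mu=1$ see [CKSTT, RV, V]. For $\mu=-1$ see [KV] ($d\ge5$), [Do] ($d=4$), [KM] ($d=3$, radial) and [SZ] ($d=3$).

Statement (B) extends from test functions by truncation and mollification, because $|x|^{-1}\lesssim V^{1/2}$ at infinity and $V^{r/2}$ is an $A_1$ weight. Our condition on $\sigma$ gives $q<2d/\sigma$. Hence
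$$\|Du\|_{L^\infty L^2\cap Z}\lesssim\|Du(t_0)\|_2+\|DG\|_{Z'}.\tag{2}$$
The Sobolev and Hölder inequalities give
$$\|u\|_S\lesssim\|\nabla u\|_{L^\infty L^2}^{2/d}\|\nabla u\|_Z^{(d-2)/d},\qquad \|DF(u)\|_{Z'}\lesssim\|u\|_S^{\frac4{d-2}}\|Du\|_Z.\tag{3}$$
These estimates, Lemma 1 and (4) below remain true, with uniform constants, when $V$ is replaced by $\kappa'|x-z|^{-\sigma}$ with $\kappa'>0$, or by a nonnegative constant.

A *solution* on $I$ is a function $u\in C(I;\mathcal E)$ that satisfies Duhamel's formula and has $Du\in Z$ on compact subintervals.

**Lemma 1.** Solutions exist locally, are unique and conserve energy. The existence time is uniform on compact subsets of $\mathcal E$. If $\|u\|_{S(I)}\le A$, then $\|Du\|_{Z(I)}\le C(A)\|Du(t_0)\|_2$, and $e^{itH}u(t)$ converges in $\mathcal E$ at the ends of $I$. It converges in $H^1$ if $u(t_0)\in H^1$.

*Proof.* On a bounded interval, $u\in L^\infty\dot H^1\cap S$ implies $F(u)\in L^{2d/(d+2)}_{t,x}\cap L^2_{t,x}\subset Z'$. Also
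$$\|F(u)-F(v)\|_{Z'}\lesssim(\|u\|_S+\|v\|_S)^{\frac4{d-2}}\|u-v\|_Z.$$
Choose a bounded interval on which $\|De^{-itH}u_0\|_Z\le\eta$, with $\eta$ small in terms of $\|Du_0\|_2$. By (A), (2) and (3), the Duhamel map is a contraction for the $Z$ metric on
$$\{u\in e^{-itH}u_0+Z:\ \|u\|_{L^\infty\mathcal E}\le2\|u_0\|_{\mathcal E},\ \|Du\|_Z\le2\eta\}.$$
The same estimates on intervals of small $S$ norm give uniqueness, the bound and the limits.

For conservation, put $u_\varepsilon=e^{-\varepsilon H}u$ and $R_\varepsilon=F(u_\varepsilon)-e^{-\varepsilon H}F(u)$. Then
$$\tfrac d{dt}E(u_\varepsilon)=\mu\operatorname{Re}\langle R_\varepsilon,\,-iHu_\varepsilon-i\mu e^{-\varepsilon H}F(u)\rangle .$$
On compact intervals $R_\varepsilon\to0$ in $L^2_{t,x}$. The family $DR_\varepsilon$ is bounded in $Z'$, so it tends weakly to zero there. By (B), $Du_\varepsilon\to Du$ in $Z$. The time integral of the right side therefore tends to zero. ∎

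Call $f$ *admissible* if $E(f)\le E_*$ and, when $\mu=-1$, $\|\nabla f\|_2<\|\nabla W\|_2$. The sharp Sobolev inequality reads
$$\|f\|_{2^*}^{2^*}\le(\|\nabla f\|_2/\|\nabla W\|_2)^{\frac4{d-2}}\|\nabla f\|_2^2.$$
When $\mu=-1$, it shows that admissible $f$ satisfy $\|\nabla f\|_2\le(1-\delta_*)\|\nabla W\|_2$, with $\delta_*>0$ depending on $E_*$. Thus the flow preserves admissibility, and for either sign
$$E(f)\sim\|Df\|_2^2\lesssim1,\qquad \|\nabla f\|_2^2+\mu\|f\|_{2^*}^{2^*}\gtrsim\|\nabla f\|_2^2.\tag{4}$$

We use two standard identities, for any $p$ and also for linear solutions ($\mu=0$). For real Lipschitz $h$ with $hu(t_0)\in L^2$, local mass conservation gives
$$\Big|\frac d{dt}\|hu\|_2\Big|\le2\|\nabla h\|_\infty\|\nabla u\|_2.\tag{5}$$
Let $\varphi$ be smooth and real, with bounded derivatives of positive order and $\nabla\varphi(0)=0$. If $u$ has infinite mass, let $\varphi$ have compact support. Then $M_\varphi=2\operatorname{Im}\int\bar u\,\nabla\varphi\cdot\nabla u$ satisfies
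$$M_\varphi'=\int4\nabla^2\varphi(\nabla u,\nabla\bar u)-\Delta^2\varphi\,|u|^2+2\sigma\frac{x\cdot\nabla\varphi}{|x|^2}V|u|^2+\mu\frac{2(p-1)}{p+1}\Delta\varphi\,|u|^{p+1}.\tag{6}$$
The condition $\nabla\varphi(0)=0$ makes the potential term bounded on $\mathcal E$, so the usual regularization by $e^{-\varepsilon H}$ justifies (6).

The function $\varphi_r=(r^2+|x|^2)^{1/2}$ is convex, and $-\Delta^2\varphi_r\ge0$ for $d\ge3$. The weight $\varphi=\varphi_r(\cdot-a)+\varphi_r(\cdot+a)$ is convex and even, so $x\cdot\nabla\varphi\ge0$. For a linear solution every term in (6) is then nonnegative, and we obtain
$$\int_{\mathbb R}\int_{B(a,r)}|\nabla e^{-itH}f|^2\lesssim r\|f\|_2\|Df\|_2,\tag{7}$$
uniformly in $a$, $r$ and the coupling constant.

## 3. Linear decay and frames

**Lemma 2.** Write $H^\kappa=-\Delta+\kappa|x|^{-\sigma}$. For $\psi,\phi\in L^2$,
$$\lim_{|t|\to\infty}\ \sup_{\kappa>0,\ a,b\in\mathbb R^d}\big|\langle e^{-itH^\kappa}\psi(\cdot-a),\phi(\cdot-b)\rangle\big|=0.$$

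*Proof.* By taking adjoints, assume $t>0$. By density, assume that $\psi$ and $\bar\phi$ are polynomials times $e^{-(1-i)|x|^2}$. Put $f=\psi(\cdot-a)$ and $g=\bar\phi(\cdot-b)$. Since $d\ge3$, some hyperplane contains $0,a,b$. Choose orthonormal coordinates $(y,z)\in\mathbb R^{d-1}\times\mathbb R$ in which it is $\{z=0\}$.

Fix $\varepsilon>0$. For $\zeta\ne0$ in the sector $0\le\arg\zeta\le\pi/4$, set
$$f_\zeta=\zeta^{1/2}f(y,\zeta z),\qquad \Delta_\zeta=\Delta_y+\zeta^{-2}\partial_z^2,\qquad V_\zeta=\kappa(\varepsilon+|y|^2+\zeta^2z^2)^{-\sigma/2},$$
and define $g_\zeta$ in the same way as $f_\zeta$. In this sector
$$\operatorname{Re}((1-i)\zeta^2)>0,\qquad \operatorname{Im}\zeta^{-2}\le0,\qquad \operatorname{Im}V_\zeta\le0.$$
Hence $f_\zeta,g_\zeta\in L^2$, and $e^{ih\Delta_\zeta}$ and $e^{-ihV_\zeta}$ are contractions for $h>0$. All four are strongly continuous in the sector and holomorphic in its interior.

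With $h=t/n$, define
$$\Phi(\zeta)=\int g_\zeta\,\big(e^{ih\Delta_\zeta}e^{-ihV_\zeta}\big)^nf_\zeta\,dx.$$
A change of variables shows that $\Phi$ is constant for real $\zeta>0$. By Schwarz reflection it is constant in the sector.

Take $\zeta=e^{i\pi/4}$, so that $e^{ih\Delta_\zeta}=e^{ih\Delta_y}e^{h\partial_z^2}$. Write $[k](z)=\|k(\cdot,z)\|_{L^2_y}$. Minkowski's inequality gives $[e^{ih\Delta_\zeta}e^{-ihV_\zeta}k]\le e^{h\partial_z^2}[k]$. Iterating,
$$|\Phi(1)|\le\int[g_\zeta]\,e^{t\partial_z^2}[f_\zeta]\,dz\le(4\pi t)^{-1/2}\|[f_\zeta]\|_1\|[g_\zeta]\|_1\le C_{\psi,\phi}\,t^{-1/2}.$$
The constant is uniform because the translations act only in $y$ and the rotations form a compact group. Let $n\to\infty$ using Trotter's formula. Then let $\varepsilon\to0$ using monotone convergence of forms, which gives strong convergence of the unitary groups. ∎

A *frame* is a sequence $(t_n,x_n,\lambda_n)\in\mathbb R\times\mathbb R^d\times(0,\infty)$ for which $\lambda_n^2(\lambda_n+|x_n|)^{-\sigma}$ is bounded. Put
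$$g_nf=\lambda_n^{-\frac{d-2}2}f\Big(\frac{\cdot-x_n}{\lambda_n}\Big),\qquad z_n=-\frac{x_n}{\lambda_n},\qquad V_n(y)=\lambda_n^{2-\sigma}|y-z_n|^{-\sigma}.$$
Let $H_n,D_n,E_n$ correspond to $V_n$. Then $Hg_n=\lambda_n^{-2}g_nH_n$ and $\|Dg_nf\|_2=\|D_nf\|_2$.

We always pass to a subsequence on which $\lambda_n^{2-\sigma}(1+|z_n|)^{-\sigma}$ converges and $z_n$ either converges or tends to infinity. Then $V_n\to V_\infty$ in $L^{d/2}_{\rm loc}$, and there are two cases.

* The frame is *free*: $V_\infty$ is a constant $c\ge0$. This happens if $|z_n|\to\infty$ or $\lambda_n\to0$.
* The frame is *bound*: $x_n$ converges and $\lambda_n$ has a limit in $(0,\infty)$.

The *test functions* of the frame are the elements of $C_c^\infty$ whose support avoids $\lim z_n$, if that limit exists. They are dense in the energy space $\mathcal E_\infty$ of $V_\infty$. For a test function $\psi$, the sequence $H_n\psi$ is bounded in $L^2$ after discarding finitely many $n$. Set
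$$w_n(s)=e^{-isH_n}\psi,\qquad \Gamma_n\psi=e^{it_nH}g_n\psi .$$

For every $R$ we have
$$\lim_{|s|\to\infty}\sup_{n,a}\big(\|w_n(s)\|_{L^2(B(a,R))}+\|D_nw_n(s)\|_{L^2(B(a,R))}\big)=0.\tag{8}$$
Indeed, $w_n(s)$ is bounded in $H^1$, so its mollifications approximate it uniformly in $L^2$. Each mollification tends to zero in $L^\infty$, uniformly in $n$, by Lemma 2. This handles the first term. For the second, take a cutoff $\chi$ equal to one on $B(a,R)$ and use
$$\int\chi^2|D_nw_n|^2=\operatorname{Re}\langle H_nw_n,\chi^2w_n\rangle-2\operatorname{Re}\int\chi\bar w_n\nabla\chi\cdot\nabla w_n\lesssim\|w_n\|_{L^2(\operatorname{supp}\chi)}.$$

Two frames are *equivalent* if
$$\frac{\lambda_n}{\lambda_n'}+\frac{\lambda_n'}{\lambda_n}+\frac{|t_n-t_n'|}{\lambda_n^2}+\frac{|x_n-x_n'|}{\lambda_n}$$
is bounded, and *orthogonal* if this quantity tends to infinity. A bound frame is equivalent to $(t_n,0,1)$.

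**Lemma 3.** For test functions $\psi,\psi'$ of orthogonal frames, $\langle\Gamma_n\psi,\Gamma_n'\psi'\rangle_{\mathcal E}\to0$.

*Proof.* We may argue along subsequences and assume $\lambda_n\le\lambda_n'$. Put $s_n=(t_n'-t_n)/\lambda_n^2$. The inner product equals $\langle g_nw_n(s_n),Hg_n'\psi'\rangle_{L^2}$. Its modulus is at most
$$C\frac{\lambda_n}{\lambda_n'}\|w_n(s_n)\|_{L^2(B_n)},\qquad B_n=B\Big(\frac{x_n'-x_n}{\lambda_n},\,C\frac{\lambda_n'}{\lambda_n}\Big).$$
This tends to zero if $\lambda_n/\lambda_n'\to0$. Otherwise the radii are bounded, and (8) applies if $|s_n|\to\infty$. In the remaining case $s_n$ is bounded and the centres tend to infinity. Then $\|yw_n(s_n)\|_2$ is bounded by (5), and the claim follows. ∎

## 4. Concentration

Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. For an admissible solution with potential $\kappa'|x-z|^{-\sigma}$, define
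$$m_r(t,x)=r^{-1}\big\|\chi((\cdot-x)/r)\,u(t)\big\|_2.$$
By Hölder, Sobolev and (5),
$$m_r+r|\nabla_xm_r|+r^2|\partial_tm_r|\lesssim1.\tag{9}$$
The bound on the potential energy in (4) gives
$$m_r(t,x)\ge\delta\quad\Longrightarrow\quad\kappa'r^2(r+|x-z|)^{-\sigma}\lesssim\delta^{-2}.\tag{10}$$

**Lemma 4.** Let $I$ be compact, $\|u\|_{S(I)}\le A$ and $\varepsilon>0$. There are $\delta>0$ and $K$, depending only on $A$ and $\varepsilon$, and at most $K$ cylinders
$$\mathcal C_k=\{|t-t_k|\le r_k^2,\ |x-x_k|\le r_k\},\qquad t_k\in I,\quad m_{r_k}(t_k,x_k)\ge\delta,$$
such that on $I\times\mathbb R^d$
$$|u|\le h+C\sum_kr_k^{-\frac{d-2}2}1_{\mathcal C_k},\qquad h\ge0,\quad\|h\|_{S(I)}\le\varepsilon.$$

*Proof.* Assume $u\ne0$ and $|I|>0$. Let $\mathcal M$ be the spatial maximal operator and $G=\mathcal M|\nabla u|$, so that $\|G\|_Z\le C(A)$. Let $\delta,\theta\in(0,1)$. At almost every point choose the dyadic $r$ with $\delta\le r^{d/2}G<2^{d/2}\delta$. Comparing $u$ with its mean over $B(x,r)$, as in Hedberg's inequality, gives
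$$|u|\lesssim r^{-\frac{d-2}2}m_r+rG\lesssim r^{-\frac{d-2}2}(m_r+\delta)\lesssim r^{-\frac{d-2}2}.$$

Where $m_r<\delta$, we have $|u|\lesssim\delta^{2/d}G^{(d-2)/d}$. This part of $u$ has $S$ norm at most $C(A)\delta^{2/d}$.

Where $\theta r^2>|I|$, we have $|u|^Q\lesssim\theta|I|^{-1}|u|^{2^*}$. This part has $S$ norm $O(\theta^{1/Q})$. Choose $\delta$ and $\theta$ so small that these two parts together define an acceptable $h$.

It remains to cover $\{m_r\ge\delta\}$ by cylinders of radius $r$, for each dyadic $r$ with $\theta r^2\le|I|$. Take a maximal family of points of this set, none lying in the cylinder centred at another. Their cylinders cover the set. Let $K_r$ be their number.

By (9), these points have disjoint neighbourhoods in $I\times\mathbb R^d$, each of measure at least $c(\delta,\theta)r^{d+2}$, on which $m_r\ge\delta/2$. Also $m_r\lesssim r^{(d-2)/2}u^*$, where $u^*=(\mathcal M|u|^2)^{1/2}$. Summing a geometric series,
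$$c(\delta,\theta)\sum_rK_r\le\iint\sum_rr^{-(d+2)}1_{\{m_r\ge\delta/2\}}\lesssim\delta^{-Q}\|u^*\|_S^Q\lesssim\delta^{-Q}A^Q.\qquad∎$$

**Corollary 5.** There is $c_0>0$ with the following property. If $I$ is compact and $\|u\|_{S(I)}=1$, then there are $t_0,x_0,\lambda$ such that $[t_0,t_0+c_0\lambda^2]\subset I$ and $m_\lambda(t,x_0)\ge c_0$ on that interval.

*Proof.* Apply Lemma 4 with $\varepsilon=1/2$. For some $k$ the function $r_k^{-(d-2)/2}1_{\mathcal C_k}$ has $S(I)$ norm $\gtrsim1/K$. This forces $|I|\gtrsim r_k^2$. Now use (9) near $t_k$. ∎

## 5. Nonlinear solutions in a frame

In this section $u_n$ are admissible solutions on compact intervals $I_n$, with $\|u_n\|_{S(I_n)}\le A$. Fix a frame with $t_n\in I_n$, and set
$$U_n(s)=g_n^{-1}u_n(t_n+\lambda_n^2s).$$
Then $U_n$ solves the equation with potential $V_n$ on an interval $J_n\ni0$. We may assume that the endpoints of $J_n$ converge in $[-\infty,\infty]$. Let $J\subset\mathbb R$ be the limiting closed interval.

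**Lemma 6.** After passing to a subsequence, there is an admissible solution $U\in S(J)$ with potential $V_\infty$ such that, whenever $J_n\ni s_n\to s\in J$,
$$U_n(s_n)\to U(s)\ \text{in }L^2_{\rm loc},\qquad D_nU_n(s_n)\rightharpoonup D_\infty U(s)\ \text{in }L^2,$$
$$E(u_n)\ge E_\infty(U)+\tfrac1d\|D_nU_n(s_n)-D_\infty U(s)\|_2^2+o(1).\tag{11}$$
For a test function $\psi$ we also have $D_nw_n(s_n)\to D_\infty e^{-isH_\infty}\psi$ strongly in $L^2$.

*Proof.* Extend $U_n$ to be constant in time outside $J_n$. It is bounded in $L^\infty\dot H^1$, and $\partial_sU_n$ is bounded in $L^\infty H^{-1}_{\rm loc}$. By Rellich and Arzelà–Ascoli, a subsequence converges in $C_{\rm loc}(\mathbb R;L^b_{\rm loc})$ for every $b<2^*$. Since $V_n\to V_\infty$ in $L^{d/2}_{\rm loc}$, the stated weak convergence holds, and $U$ solves the limiting equation in distributions on $J$.

Lower semicontinuity gives $D_\infty U\in L^\infty L^2\cap Z$. By density of $C_c^\infty$, the equation holds in $\mathcal E_\infty^*$. Hence Duhamel's formula holds, and (2) and (3) give $U\in C(J;\mathcal E_\infty)$.

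Put $e_n=U_n(s_n)-U(s)$. Weak convergence and the Brezis–Lieb lemma give
$$E(u_n)=E_\infty(U)+\tfrac12\|D_nU_n(s_n)-D_\infty U(s)\|_2^2+\tfrac\mu{2^*}\|e_n\|_{2^*}^{2^*}+o(1).$$
If $\mu=-1$, then $\|\nabla e_n\|_2\le\|\nabla W\|_2$ for large $n$, so $\|e_n\|_{2^*}^{2^*}\le\|\nabla e_n\|_2^2$. This proves (11). Admissibility of $U$ follows from (11) and lower semicontinuity of the gradient norm.

The same compactness argument gives weak convergence of $D_nw_n(s_n)$ to $D_\infty e^{-isH_\infty}\psi$. The convergence is strong because $\|D_nw_n(s_n)\|_2=\|D_n\psi\|_2\to\|D_\infty\psi\|_2$. ∎

**Lemma 7.** For every test function $\psi$,
$$\lim_{T\to\infty}\limsup_n\int_{J_n\cap\{|s|\ge T\}}\int|D_nF(U_n)|\,|D_nw_n|=0.$$

*Proof.* Since $D_nU_n$ is bounded in $Z$, it suffices to estimate $|U_n|^{4/(d-2)}D_nw_n$ in $Z'$ on $J_n\cap\{|s|\ge T\}$. Apply Lemma 4 to $U_n$. By (2), the function $h$ contributes $O(\varepsilon^{4/(d-2)})$.

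Since $1/q'-1/2=1/(d+2)$, a cylinder $\mathcal C$ with spatial ball $B(a,r)$ contributes at most $C(K)X^{1/2}$, where
$$X=r^{-2}\iint_{\mathcal C\cap\{|s|\ge T\}}|D_nw_n|^2.$$

Suppose $r\ge R\ge1$. By (7), the gradient part of $X$ is $O(r^{-1})$. On $B(a,r)$ we have $r+|a-z_n|\le2r+|y-z_n|$, so (10) gives
$$V_n(y)\lesssim_\delta r^{-2}+r^{\sigma-2}|y-z_n|^{-\sigma}.$$
By Hardy's inequality and the $H^1$ bound on $w_n$, the potential part of $X$ is $O_\delta(r^{\sigma-2})$. Thus $X\lesssim_\delta R^{-1}+R^{\sigma-2}$.

Suppose $r\le R$. Then $X\le2\sup_{|s|\ge T}\|D_nw_n(s)\|^2_{L^2(B(a,R))}$, which tends to zero uniformly by (8).

Let $T\to\infty$, then $R\to\infty$, then $\varepsilon\to0$. ∎

The next lemma says that a concentration of the nonlinear solution is visible in its linear evolution from any other time. It is essential that $c_1$ does not depend on $A$.

**Lemma 8.** There is $c_1=c_1(d,\sigma,E_*)>0$ with the following property. Suppose that $m_{\lambda_n}(t_n,x_n)\ge c_0$ for $u_n$, and let $t_n'\in I_n$. Then there is a test function $\psi$ with $\|D_\infty\psi\|_2=1$ such that, along a subsequence,
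$$\lim_n\big|\langle e^{it_n'H}u_n(t_n'),\Gamma_n\psi\rangle_{\mathcal E}\big|\ge c_1 .$$

*Proof.* Take $U$ from Lemma 6. Then $\|\chi U(0)\|_2\ge c_0$. By Sobolev, energy conservation and (4), we have $\|D_\infty U(s)\|_2\ge2c_1$ for all $s\in J$, with $c_1$ as stated.

We may assume $\tau_n=(t_n'-t_n)/\lambda_n^2\to\tau\in[-\infty,\infty]$. By Lemma 1, the limit $\phi=\lim_{s\to\tau}e^{isH_\infty}U(s)$ exists strongly in $\mathcal E_\infty$; for finite $\tau$ it is the value at $\tau$. Its norm is at least $2c_1$. Choose a unit test function $\psi$ with $|\langle\phi,\psi\rangle_{\mathcal E_\infty}|\ge c_1$.

Put $b_n(s)=\langle D_nU_n(s),D_nw_n(s)\rangle$. The inner product in the statement is $b_n(\tau_n)$. If $\tau$ is finite, Lemma 6 gives $b_n(\tau_n)\to\langle\phi,\psi\rangle_{\mathcal E_\infty}$.

If $\tau=\pm\infty$, use $b_n'=-i\mu\langle D_nF(U_n),D_nw_n\rangle$. Lemma 7 gives
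$$\lim_{T\to\infty}\limsup_n|b_n(\tau_n)-b_n(\pm T)|=0.$$
Lemma 6 gives $\lim_{T\to\infty}\lim_nb_n(\pm T)=\langle\phi,\psi\rangle_{\mathcal E_\infty}$. The same conclusion follows. ∎

## 6. Proof of Theorem 1

By Lemma 1 it suffices to bound the $S$ norms of admissible solutions on compact intervals uniformly. Suppose there is no such bound. Call an admissible solution of (1) on $[0,T)$, $T\le\infty$, *bad* if its $S$ norm is infinite.

**Step 1: extracting a bad solution.** Let $u_n$ be any admissible solutions with $\|u_n\|_{S([0,T_n])}\to\infty$. Starting at time zero, cut out consecutive intervals $I_n^1,I_n^2,\dots$ of $S$ norm one. For each $j$, the interval $I_n^j$ exists for large $n$.

Corollary 5 on $I_n^j$ gives a sequence $\mathcal O^j=(t_n^j,x_n^j,\lambda_n^j)$, which is a frame by (10). By a diagonal argument, we may assume that any two of these frames are equivalent or orthogonal.

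Suppose that $m$ of them are pairwise orthogonal. Apply Lemma 8 to each, on $I_n^1\cup\dots\cup I_n^j$ and with $t_n'=0$. By Lemma 3, we obtain $m$ asymptotically orthonormal vectors in $\mathcal E$ whose inner products with $u_n(0)$ have modulus at least $c_1-o(1)$. Bessel's inequality gives
$$mc_1^2\le\sup_n\|u_n(0)\|_{\mathcal E}^2\lesssim1.$$
There are therefore finitely many equivalence classes. One of them, with index set $\mathcal J$, is infinite. Let $j_0=\min\mathcal J$.

Rescale by $\mathcal O^{j_0}$ if it is free, and by $(t_n^{j_0},0,1)$ if it is bound. For $j\in\mathcal J$, the rescaled parameters of $\mathcal O^j$ converge along a diagonal subsequence to some $(\tau_j,y_j,\ell_j)$, with $\tau_j\ge0$ and $\ell_j>0$. The intervals $[\tau_j,\tau_j+c_0\ell_j^2]$ do not overlap.

Apply Lemma 6 on $I_n^1\cup\dots\cup I_n^j$ for each $j\in\mathcal J$, and diagonalize again. We obtain an admissible limit solution $U$ on $[0,\sup_j\tau_j)$. On the $j$-th interval above, $\|U(s)\|_{L^2(B(y_j,2\ell_j))}\ge c_0\ell_j$. By Hölder, $\|U(s)\|_Q^Q\gtrsim\ell_j^{-2}$ there. Each $j\in\mathcal J$ thus contributes a fixed amount to $\|U\|_S^Q$, so this norm is infinite.

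If the frame were free, with $V_\infty=c$, then $e^{ics}U$ would solve the equation with $V=0$ and would contradict (C). So the frame is bound, and the limit $U$ of $u_n(t_n^{j_0}+\cdot)$ is a bad solution. By (11), $E(U)\le\limsup E(u_n)$.

**Step 2: a minimal bad solution.** Let $E_c$ be the infimum of the energies of bad solutions. Apply Step 1 to a minimizing sequence, restricted to suitable compact intervals. This gives a bad solution $u$ on $[0,T)$ with $E(u)=E_c$. Since $u\ne0$, we have $E_c>0$.

**Step 3: the orbit of $u$ is precompact in $\mathcal E$.** It suffices to consider times $s_n\to T$. Choose $a_n<s_n$ with $\|u\|_{S([a_n,s_n])}=1$, and apply Step 1 to $u_n=u(a_n+\cdot)$. The limit $U$ is bad, so $E(U)=E_c$. By (11), $u_n(t_n^{j_0})\to U(0)$ strongly in $\mathcal E$.

Suppose some $\mathcal O^j$ were orthogonal to $(t_n^{j_0},0,1)$. Approximating $U(0)$ by test functions and using Lemma 3, we would get
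$$\langle e^{it_n^{j_0}H}u_n(t_n^{j_0}),\Gamma_n^j\psi\rangle_{\mathcal E}\to0$$
for every test function $\psi$ of $\mathcal O^j$. This contradicts Lemma 8. Hence all the frames are equivalent, and $j_0=1$.

Since $t_n^1\le s_n-a_n\le t_n^2$, a subsequence of $s_n-a_n-t_n^1$ converges to some $s\in[0,\tau_2]$. By (11) again, $u(s_n)\to U(s)$ in $\mathcal E$.

**Step 4: rigidity.** Precompactness and Lemma 1 force $T=\infty$. Use (6) with $\varphi=R^2\phi(x/R)$, where $\phi\in C_c^\infty$ equals $|x|^2$ on the unit ball. Then $|M_\varphi|\lesssim R^2$, and
$$M_\varphi'=8\|\nabla u\|_2^2+8\mu\|u\|_{2^*}^{2^*}+4\sigma\int V|u|^2+O\Big(\int_{|x|\ge R}|Du|^2+\frac{|u|^2}{|x|^2}+|u|^{2^*}\Big).$$
By (4), the main terms are $\gtrsim E_c$. By precompactness, the error is uniformly small for large $R$. So $M_\varphi$ grows linearly in time, a contradiction. This proves Theorem 1. ∎

For radial data with $d=3$, run the argument within radial solutions. The bound $|u(x)|\lesssim|x|^{-1/2}$ shows that $m_\lambda(t,x)\ge c_0$ implies $|x|\lesssim\lambda$. The rescaling in Step 1 can therefore be centred at the origin, and the limit is radial. In this case [KM] replaces [SZ].

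## 7. Proof of Theorem 2

From now on $d=3$, $V=\kappa/|x|$ and $\mu=1$. For $1<p\le7/3$, the $H^1$ solutions are global, bounded in $H^1$, and belong to $L^{10/3}_{t,\rm loc}W^{1,10/3}$ [MZZ, Theorem 1.1]. By time reversal we consider only $t\to+\infty$.

The following estimate is false for $V=0$ when $a<10/3$, by scaling.

**Proposition 9.** If $34/11<a\le10/3$ and $f$ is radial, then $\|e^{-itH}f\|_{L^a(\mathbb R\times\mathbb R^3)}\lesssim_{a,\kappa}\|f\|_2$.

We use Fujiwara's theorem [F]. If a smooth real potential has bounded derivatives of every order at least two, its propagator satisfies the free dispersive estimate for short times, with constants depending only on those bounds. In one dimension this gives the $L^6_{t,x}$ Strichartz estimate on bounded time intervals. We combine it with local smoothing, following Staffilani and Tataru [ST].

*Proof.* The case $a=10/3$ is (A), so let $a<10/3$. Assume $\kappa=1$ and $\|f\|_2=1$. For $N,R\in2^{\mathbb Z}$ put
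$$u=e^{-itH}1_{[N^2,4N^2)}(H)f,\qquad \nu_0=\max(R^{-1},R^{-1/2}),\qquad\nu=\max(N,\nu_0),\qquad\tau=R/\nu.$$

*Local smoothing.* Use (6) with $\varphi_R=(R^2+|x|^2)^{1/2}$, for which $-\Delta^2\varphi_R=15R^4\varphi_R^{-7}$. On any annulus $|x|\sim R$ of fixed ratio, this gives
$$\iint_{|x|\sim R}|\nabla u|^2+\nu_0^2|u|^2\lesssim RN.$$
The same bound holds for $\tilde u=N^2H^{-1}u$. For a cutoff $\chi_R$ to such an annulus, $N^2\|\chi_Ru\|_2^2=\langle D(\chi_R^2u),D\tilde u\rangle$. By Cauchy–Schwarz,
$$\iint_{|x|\sim R}|\nabla u|^2+\nu^2|u|^2\lesssim RN.\tag{12}$$

*Reduction to one dimension.* Let $r=|x|$ and take $\chi_R=1$ on $A_R=\{R\le r\le2R\}$. Let $\theta\in C_c^\infty(-1,2)$ equal one on $[0,1]$. For $k\in\mathbb Z$, the function $v_k=\theta(t/\tau-k)\chi_R\,ru$ satisfies
$$(i\partial_t+\partial_r^2-\tilde V)v_k=G_k\quad\text{on }\mathbb R\times\mathbb R,\qquad |G_k|\lesssim R^{-1}r(\nu|u|+|\partial_ru|).$$
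Here $\tilde V$ is a smooth truncation of $1/r$ with $|\tilde V^{(m)}|\lesssim_mR^{-1-m}$. The $G_k$ are supported in $r\sim R$, on time intervals of length $3\tau$ with bounded overlap. By (12),
$$\sum_k\|G_k\|_{L^1_tL^2_r}^2\lesssim\tau R^{-2}\cdot RN=N/\nu.$$

Since $\tau\le\min(R^2,R^{3/2})$, the rescaled potential $\tau\tilde V(\tau^{1/2}\cdot)$ has uniformly bounded derivatives of each order $m\ge2$. Fujiwara's theorem gives
$$\|v_k\|_{L^6_{t,r}}+\tau^{-1/2}\|v_k\|_{L^2_{t,r}}\lesssim\|G_k\|_{L^1L^2}.$$
Interpolating and summing in $k$, we get
$$\|u\|_{L^a(\mathbb R\times A_R)}\lesssim R^{\frac{2-a}a}(R/\nu)^{\frac{6-a}{4a}}(N/\nu)^{1/2}.$$

*Summation.* The sum over $N$ is geometric on both sides of $\nu_0$. Hence
$$\|e^{-itH}f\|_{L^a(\mathbb R\times A_R)}^a\lesssim R^{2-a}(R/\nu_0)^{\frac{6-a}4}=\begin{cases}R^{(10-3a)/2},&R\le1,\\ R^{(34-11a)/8},&R\ge1.\end{cases}$$
This is summable over dyadic $R$. ∎

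By duality and the Christ–Kiselev lemma, radial solutions of $(i\partial_t-H)u=G$ satisfy
$$\|u\|_{L^\infty L^2\cap L^a_{t,x}}\lesssim\|u(t_0)\|_2+\|G\|_{L^{b'}_{t,x}},\qquad a,b\in(34/11,10/3].\tag{13}$$

Now let $u$ be as in Theorem 2. All terms of (6) with weight $\varphi_R$ are nonnegative. Letting $R\to0$ gives $\iint|u|^2/|x|^2<\infty$. Since $|x||u|\lesssim\|u\|_{H^1}$ for radial functions, $u\in L^4(\mathbb R\times\mathbb R^3)$.

Choose $a$ with $34/11<a<p+1$. Let $I=[T,T']$ and $X=\|u\|_{L^{p+1}(I\times\mathbb R^3)}$. Interpolation and (13) with $b=p+1$ give, for some $\vartheta\in(0,1)$,
$$X\le\|u\|_{L^4(I\times\mathbb R^3)}^\vartheta\|u\|_{L^a(I\times\mathbb R^3)}^{1-\vartheta}\lesssim\|u\|_{L^4([T,\infty)\times\mathbb R^3)}^\vartheta(1+X^p)^{1-\vartheta}.$$
For large $T$, continuity in $T'$ shows that $X$ is small uniformly in $T'$.

By (B), which holds here for $1<r<6$,
$$\|H^{1/2}(|u|^{p-1}u)\|_{L^{(p+1)'}_{t,x}}\lesssim X^{p-1}\|H^{1/2}u\|_{L^{p+1}_{t,x}}.$$
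The last norm is finite on compact intervals, by the regularity quoted above. Applying (13) to $H^{1/2}u$ bounds it uniformly in $T'$. Thus the nonlinearity and its image under $H^{1/2}$ lie in $L^{(p+1)'}([T,\infty)\times\mathbb R^3)$. By (13), $e^{itH}u(t)$ is Cauchy in $H^1$. ∎

## 8. Proof of Theorem 3

By [MZZ] and Theorem 1, we may assume $p\le7/3$. We adapt the argument of Tsutsumi and Yajima [TY], and the passage from $L^2$ to $H^1$ in [BGTV]. The analogue of the monotone quantity (15) is used for the Hartree equation in [X].

For $t\ge2$ define $v$, $w$ and unitary operators $Y(t)$ by
$$u(t,x)=t^{-3/2}e^{i|x|^2/4t}v(t,x/t),\qquad w=e^{iV\log t}v,\qquad u(t)=Y(t)w(t).$$
With $\alpha=3(p-1)/2$, the equation becomes
$$i\partial_tw=-t^{-2}e^{iV\log t}\Delta v+t^{-\alpha}|w|^{p-1}w.\tag{14}$$
For $\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ we have $\|(i\partial_t-H)Y(t)\phi\|_2\lesssim t^{-2}\log^2t$. By Cook's argument and density, $e^{itH}Y(t)$ converges strongly on $L^2$.

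**Convergence in $L^2$.** Let $p>5/3$, so that $\alpha>1$, and let $xu_0\in L^2$. Note that $\|(x+2it\nabla)u\|_2=2\|\nabla v\|_2$. Energy conservation and the virial identity, which is (6) with $\varphi=|x|^2$, give the pseudoconformal law
$$\frac d{dt}\Big(\frac{\|\nabla v\|_2^2}t+\int V|v|^2+\frac{2t^{1-\alpha}}{p+1}\|v\|_{p+1}^{p+1}\Big)=-\frac{\|\nabla v\|_2^2}{t^2}-\frac{2(\alpha-1)}{p+1}t^{-\alpha}\|v\|_{p+1}^{p+1}.\tag{15}$$
Put $e(t)=t^{-1}\|\nabla v\|_2^2+t^{1-\alpha}\|v\|_{p+1}^{p+1}$. Then $e(t)$ and $\int V|v|^2$ are bounded, and $\int^\infty e(t)\,dt/t<\infty$. Choose $t_n\to\infty$ with $e(t_n)\to0$.

Let $\phi\in H^1$ vanish on $B(0,\rho)$. For $t'>t$, (14) and the bound on $e$ give
$$|\langle w(t')-w(t),\phi\rangle|\lesssim t^{-1/2}\big(\|\nabla\phi\|_2+C_\rho\|\phi\|_2\log t\big)+t^{\frac{1-\alpha}{p+1}}\|\phi\|_{p+1}.\tag{16}$$
Hence $w(t)$ has a weak limit $w_+$ in $L^2$.

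Let $0\le\chi_\rho\le1$ be smooth, zero on $B(0,\rho)$ and one outside $B(0,2\rho)$. In (16) take $t=t_n$ and $\phi=\chi_\rho w(t_n)$, and let $t'\to\infty$. The right side tends to zero as $n\to\infty$. Therefore $\int\chi_\rho|w(t_n)|^2\to\int\chi_\rho|w_+|^2$.

The bound on $\int V|v|^2$ gives $\int(1-\chi_\rho)|w|^2\lesssim\rho$. Letting $\rho\to0$, we find $\|w_+\|_2=\|u_0\|_2$. By mass conservation, $w(t)\to w_+$ strongly. So $e^{itH}u(t)$ converges in $L^2$ to some $u_+$.

**Convergence in $H^1$.** The convergence holds weakly in $H^1$, so it suffices to show $\limsup\|Du(t)\|_2\le\|Du_+\|_2$. By (15), $\int V|u|^2=O(1/t)$ and $\|\nabla u-\frac{ix}{2t}u\|_2=O(t^{-1/2})$. With $y=x/t$, it follows that for any $R$
$$2\|Du(t)\|_2\le\|\min(|y|,R)v(t)\|_2+\|(|y|-R)_+v(t)\|_2+o(1).$$
By $L^2$ scattering, the first term on the right is $t^{-1}\|\min(|x|,Rt)e^{-itH}u_+\|_2+o(1)$. By (5) and dominated convergence, this is at most $2\|Du_+\|_2+o(1)$.

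The analogue of (5) for $v$ bounds the time derivative of the second term by $2t^{-2}\|\nabla v\|_2\lesssim t^{-3/2}$. For $t\ge t_0$ that term is therefore at most
$$\|(|y|-R)_+v(t_0)\|_2+Ct_0^{-1/2}.$$
Let $t\to\infty$, then $R\to\infty$, then $t_0\to\infty$. This proves scattering in $H^1$.

**Failure of scattering for $p\le5/3$.** We use the classical argument of Strauss and Barab [Ba]. The $L^2$ argument above also applies to the linear equation. By density, $Y(t)^{-1}e^{-itH}f$ converges for every $f\in L^2$.

If $u$ scatters in $L^2$, it follows that $w(t)\to w_+$ in $L^2$, with $\|w_+\|_2=\|u_0\|_2$. Then $|w|^{p-1}w$ converges in $L^{2/p}$. For $\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$, (14) gives
$$i\frac d{dt}\langle w,\phi\rangle=t^{-\alpha}\big(\langle|w_+|^{p-1}w_+,\phi\rangle+o(1)\big)+O(t^{-2}\log^2t).$$
Since $\alpha\le1$ and $\langle w,\phi\rangle$ is bounded, the leading coefficient vanishes for every such $\phi$. Hence $w_+=0$, so $u_0=0$, contrary to assumption. ∎
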